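\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the hole probability asymptotics \\ for planar Coulomb gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a planar Coulomb gas of $n$ points at any temperature, and an open set $U$ whose boundary lies in the support of the equilibrium measure. Under mild regularity assumptions, Charlier proved that the gas avoids $U$ with probability $\exp(-Cn^{2}+o(n^{2}))$, where $C$ is expressed through a balayage measure. We give a short proof of the full theorem, based on Cauchy's determinant and the minimum principle. It uses neither Fekete points nor large deviation theory, and it handles the spherical point process at the same time. It also improves the error to $\bigO(n\log n)$, which is optimal in general.
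\end{abstract}

\tableofcontents

\section{Introduction}

Given an inverse temperature $\beta>0$ and a potential $Q:\C\to\R\cup\{+\infty\}$, the planar Coulomb gas is the random configuration $\mathbf{z}=(z_{1},\ldots,z_{n})\in\C^{n}$ with law
\begin{align}\label{gas}
\frac{1}{Z_{n}}|\Delta(\mathbf{z})|^{\beta}\prod_{j=1}^{n}e^{-n\frac{\beta}{2}Q(z_{j})}d^{2}z_{j}, \qquad \Delta(\mathbf{z}):=\prod_{j<k}(z_{k}-z_{j}).
\end{align}
Here $d^{2}z$ is the area measure and $Z_{n}$ makes the total mass equal to $1$. A close relative is the spherical point process
\begin{align}\label{spherical}
\frac{1}{Z_{n}}|\Delta(\mathbf{z})|^{\beta}\prod_{j=1}^{n}e^{-(n-1)\frac{\beta}{2}Q(z_{j})}\frac{d^{2}z_{j}}{(1+|z_{j}|^{2})^{2}}, \qquad Q(z)=\log(1+|z|^{2}).
\end{align}
For large $n$, the points of either model are distributed according to an equilibrium measure $\mu$, whose support we call $S$.

\medskip This note concerns the hole probability $\mathcal{P}_{n}:=\mathbb{P}(\#\{z_{j}\in U\}=0)$ of an open set $U$ with $\partial U\subset S$. The formula $\mathcal{P}_{n}=\exp(-Cn^{2}+o(n^{2}))$ has been established for general hole regions in the following works.
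\begin{itemize}
\item Adhikari and Reddy \cite{AR} treated $Q(z)=|z|^{2}$ and $\beta=2$, and Adhikari \cite{A} treated a class of radial potentials for all $\beta$. Under an exterior ball condition on $U$, their method is to prove that the weighted Fekete points of $U^{c}$ are separated, and then to integrate over small disks around them.
\item Charlier \cite[Theorem 2.5]{Ch} extended this method to H\"older potentials without symmetry, to unbounded $U$, and to \eqref{spherical}. His proof solves the equilibrium problem on $U^{c}$ and proves a separation lemma. It also invokes theorems on the location of Fekete points and on the limit of their energy. The steps are then adapted to the sphere.
\item Wang and Zeng \cite[Proposition 2.10]{WZ} recently allowed potentials that are only continuous, and let the potential and $\beta$ vary with $n$. They work with large deviation bounds for the empirical measure. These require suitable approximations of the minimizing measures, and a growth condition that \eqref{spherical} does not meet.
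\end{itemize}
We reprove both parts of Charlier's theorem, with error $\bigO(n\log n)$, by estimating the partition function directly.
\begin{itemize}
\item The upper bound comes from averaging the logarithm of Cauchy's determinant over $n-1$ independent auxiliary points. This bounds $|\Delta(\mathbf{z})|$ by a product of functions of one variable, so the $n$-fold integral factorizes.
\item The lower bound is the sub-mean value inequality, applied to one variable at a time.
\item The geometry of $U$ enters both bounds through a single application of the minimum principle (Lemma \ref{lemma:move}).
\end{itemize}
No extremal configuration appears, and no minimization problem on $U^{c}$ is solved. The proof also needs no weak convergence of measures, no entropy estimate, and no approximation in energy. Apart from elementary properties of potentials, it uses only the classical statements that define $\mu$ and the balayage measure, which we now recall.

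\subsection{Potential theoretic background}

\subsubsection*{Logarithmic potentials and polar sets}
We write $D(x,r)$ for the open disk with center $x$ and radius $r$, and $U^{c}$ for $\C\setminus U$. For a finite measure $\sigma$ with $\int\log(1+|w|)d\sigma(w)<\infty$, put
\begin{align*}
p_{\sigma}(z)=\int\log\frac{1}{|z-w|}d\sigma(w), \qquad I_{0}[\sigma]=\int p_{\sigma}\,d\sigma.
\end{align*}
Let $\M$ be the set of such measures of mass $1$. The inequality $|z-w|\leq(1+|z|)(1+|w|)$ justifies the use of Fubini's theorem for these integrals, and gives
\begin{align}\label{growth}
p_{\sigma}(z)\geq-\log(1+|z|)-\int\log(1+|w|)d\sigma(w), \qquad \sigma\in\M.
\end{align}
The function $p_{\sigma}$ is superharmonic in $\C$ and harmonic off $\supp\sigma$; see \cite[Section 3.1]{R}, and \cite[Section 3]{BLW} for unbounded supports. The abbreviation q.e.\ means ``outside a Borel polar set'', that is, outside a Borel set of capacity zero. Such sets have zero area, and they are null for every compactly supported measure of finite energy \cite[Section 3.2]{R}.

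\subsubsection*{Equilibrium measures}
We call $Q$ \emph{admissible} if it is lower semi-continuous, is finite on a set of positive capacity, and satisfies $Q(z)-(2+\epsilon)\log|z|\to+\infty$ as $z\to\infty$ for some $\epsilon>0$.

\begin{proposition}[{\cite[Theorem I.1.3]{ST}}]
For admissible $Q$, the functional $I_{0}[\sigma]+\int Q\,d\sigma$ has a unique minimizer $\mu$ among probability measures. It has finite energy and compact support $S$, and for some $F\in\R$,
\begin{align}\label{EL}
2p_{\mu}+Q\geq F \quad\mbox{q.e. on }\C, \qquad\qquad 2p_{\mu}+Q\leq F \quad\mbox{on } S.
\end{align}
\end{proposition}

For the spherical point process one takes instead
\begin{align}\label{mu spherical}
d\mu(z)=\frac{d^{2}z}{\pi(1+|z|^{2})^{2}}, \qquad S=\C.
\end{align}
Averaging over circles gives $p_{\mu}(z)=-\int_{0}^{\infty}\log\max\{|z|,t\}\frac{2t\,dt}{(1+t^{2})^{2}}=-\frac{1}{2}\log(1+|z|^{2})$. Hence \eqref{EL} holds in this case too, with $F=0$.

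\subsubsection*{Balayage measures}
\begin{proposition}[{\cite[Theorem II.4.7]{ST}}]\label{prop:bal}
Let $U\subset\C$ be an open set with finitely many components, whose boundary is compact and of positive capacity. Let $\lambda$ be a finite measure with compact support such that $\lambda(U^{c})=0$ and $p_{\lambda}$ is bounded on $\partial U$. Exactly one measure $\nu=\mathrm{Bal}(\lambda,\partial U)$ on $\partial U$ has the same mass as $\lambda$, has a potential bounded on $\partial U$, vanishes on Borel polar sets, and satisfies
\begin{align}\label{bal}
p_{\nu}=p_{\lambda}+c_{U}^{\lambda} \qquad\mbox{q.e. on } U^{c}.
\end{align}
Here $c_{U}^{\lambda}=0$ for bounded $U$. Otherwise $c_{U}^{\lambda}=2\pi\int_{\Omega}g_{\Omega}(z,\infty)d\lambda(z)$, where $\Omega$ is the unbounded component of $U$ and $g_{\Omega}(z,\infty)=\frac{1}{2\pi}\log|z|+\bigO(1)$ is its Green function with pole at $\infty$.
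\end{proposition}

We use this only for $\lambda=\mu|_{U}$ with $\partial U\subset S$, and then write $c_{U}^{\mu}$ for the constant. In that case $p_{\lambda}=p_{\mu}-p_{\mu|_{U^{c}}}$ is bounded on $\partial U$, by \eqref{EL} and because $Q$ and all the potentials are locally bounded below.

\section{Main results}

We work under the following hypotheses from \cite{Ch}.

\begin{assumption}\label{ass:Q}
The potential $Q$ is admissible, and for some $\delta,K>0$ and $\alpha\in(0,1]$,
\begin{align}\label{holder}
|Q(z)-Q(w)|\leq K|z-w|^{\alpha} \qquad\mbox{whenever } \dist(z,S)\leq\delta \mbox{ and } \dist(w,S)\leq\delta.
\end{align}
\end{assumption}

\begin{assumption}\label{ass:U}
The open set $U\subset\C$ has finitely many components, and $\partial U$ is a compact subset of $S$ of positive capacity.
\end{assumption}

\begin{assumption}[Exterior ball condition]\label{ass:ball}
For some $\epsilon_{0}>0$, each point of $\partial U$ lies on the boundary of an open disk of radius $\epsilon_{0}$ contained in $U^{c}$.
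\end{assumption}

\begin{theorem}\label{thm:main}
Let $\beta>0$, and consider either of the following situations.
\begin{itemize}
\item[(i)] $\mathbb{P}$ is the law \eqref{gas}, and Assumptions \ref{ass:Q}, \ref{ass:U} and \ref{ass:ball} hold.
\item[(ii)] $\mathbb{P}$ and $Q$ are as in \eqref{spherical}, $\mu$ and $S$ are as in \eqref{mu spherical}, and $U$ is a bounded set satisfying Assumptions \ref{ass:U} and \ref{ass:ball}.
\end{itemize}
Put $\nu=\mathrm{Bal}(\mu|_{U},\partial U)$. Then $\mathcal{P}_{n}=\exp\big(-Cn^{2}+\bigO(n\log n)\big)$ as $n\to\infty$, with
\begin{align}\label{C}
C=\frac{\beta}{4}\bigg(\int_{\partial U}Q\,d\nu+2c_{U}^{\mu}-\int_{U}Q\,d\mu\bigg).
\end{align}
\end{theorem}

\begin{remark}
With $o(n^{2})$ in place of $\bigO(n\log n)$, this is \cite[Theorem 2.5]{Ch}. Part (i) of that theorem also assumes that the first inequality in \eqref{EL} holds at every point of $S^{c}$. We do not need this assumption.
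\end{remark}

\begin{remark}
The order of the error cannot be lowered in general. For $Q(z)=|z|^{2}$, $\beta=2$ and $U=D(0,a)$ with $0<a<1$, one has $\log\mathcal{P}_{n}=-\frac{a^{4}}{4}n^{2}-\frac{a^{2}}{2}n\log n+\bigO(n)$; see \cite{F,Ch2}.
\end{remark}

\subsubsection*{Related works and discussion}
The individual tools used below are classical. Cauchy's determinant is a standard way to bound the partition function of the two-component plasma \cite{DL,Fr}. Here the second species is artificial and is sampled independently from a smeared measure. The smearing of charges goes back to Onsager \cite{O}. Combined with the positivity of the Coulomb energy, it gives inequalities similar to \eqref{product bound}; see \cite[Corollaries 3.7 and 3.8]{S} for equilibrium measures with bounded density. The determinant makes positivity unnecessary. It also produces the coefficient $n-1$ in \eqref{product bound}, which is what \eqref{spherical} requires at infinity.

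\medskip Lemma \ref{lemma:move} is a form of the Bernstein--Walsh inequality for a disk. Exterior disks are already used to control polynomials in the separation lemmas of \cite{AR,A,Ch}. Inequality \eqref{BM} is of Bernstein--Markov type, and its use in one variable after another is standard. See Bloom, Levenberg and Wielonsky \cite[Section 4]{BLW}, where such an inequality is a hypothesis and is combined with the asymptotics of Fekete points. The averaging that ends our lower bound is familiar from the theory of the transfinite diameter \cite[Section III.1]{ST}. The measure $\mu|_{U^{c}}+\nu$ and the computation in Subsection \ref{subsection:theorem} come from \cite{AR} and \cite[Proposition 3.3]{Ch}.

\medskip Berman \cite{B} characterizes the energy approximation property on which the large deviation approach rests. Rates of convergence for related problems with H\"older weights on compact manifolds are obtained in \cite{DN,W}.

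\subsubsection*{Outline of the rest of the paper}
Subsection \ref{subsection:prelim} states an estimate for partition functions, Proposition \ref{prop:Z}. Theorem \ref{thm:main} is deduced from it in Subsection \ref{subsection:theorem}, and the estimate is proved in Subsection \ref{subsection:Z}.

\section{Hole probabilities for general potentials and hole regions}

\subsection{Preliminaries}\label{subsection:prelim}
We treat the two cases together. Let $\kappa=\frac{\beta}{2}$ in case (i) and $\kappa=2$ in case (ii), and set
\begin{align*}
w_{n}:=e^{-(\frac{\beta}{2}(n-1)+\kappa)Q}, \qquad Z_{n}(E):=\int_{E^{n}}|\Delta(\mathbf{z})|^{\beta}\prod_{j=1}^{n}w_{n}(z_{j})\,d^{2}z_{j}.
\end{align*}
Then $\mathcal{P}_{n}=Z_{n}(U^{c})/Z_{n}(\C)$. In case (ii) the function $Q$ is $1$-Lipschitz on $\C$, so \eqref{holder} holds with $\delta=K=\alpha=1$.

\begin{proposition}\label{prop:Z}
Let $E$ be $\C$ or $U^{c}$. Suppose that $\sigma\in\M$ is supported in $S\cap E$ and that, for some $F_{\sigma}\in\R$,
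\begin{align}\label{EL sigma}
2p_{\sigma}+Q\geq F_{\sigma} \quad\mbox{area-a.e. on } E, \qquad\qquad 2p_{\sigma}+Q=F_{\sigma} \quad\sigma\mbox{-a.e.}
\end{align}
Then
\begin{align*}
\log Z_{n}(E)=-\frac{\beta}{4}\bigg(F_{\sigma}+\int Q\,d\sigma\bigg)n^{2}+\bigO(n\log n).
\end{align*}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsection:theorem}
Borel polar sets are null for $\mu$, for $\nu$ and for the area measure. By \eqref{EL}, Proposition \ref{prop:Z} therefore applies with $E=\C$, $\sigma=\mu$ and $F_{\sigma}=F$.

The measure $\sigma=\mu|_{U^{c}}+\nu$ belongs to $\M$ and is supported in $S\cap U^{c}$. By \eqref{bal}, $p_{\sigma}=p_{\mu}+c_{U}^{\mu}$ q.e.\ on $U^{c}$. So the proposition also applies with $E=U^{c}$, this $\sigma$, and $F_{\sigma}=F+2c_{U}^{\mu}$. Subtracting the two estimates gives
\begin{align*}
\log\mathcal{P}_{n}=-\frac{\beta}{4}\bigg(2c_{U}^{\mu}+\int_{\partial U}Q\,d\nu-\int_{U}Q\,d\mu\bigg)n^{2}+\bigO(n\log n),
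\end{align*}
which is the assertion of the theorem. \qed

\subsection{Leading order asymptotics for $Z_{n}(E)$: proof of Proposition \ref{prop:Z}}\label{subsection:Z}
Fix $E$ and $\sigma$ as in the proposition. The function $Q$ is $\sigma$-integrable: in case (i) it is bounded on $S$, and in case (ii) this follows from $\sigma\in\M$. Integrating the equality in \eqref{EL sigma} shows that $I_{0}[\sigma]$ is finite and that $2I_{0}[\sigma]+\int Q\,d\sigma=F_{\sigma}$. Hence
\begin{align}\label{I}
\mathcal{I}:=\frac{1}{2}\bigg(F_{\sigma}+\int Q\,d\sigma\bigg)=F_{\sigma}-I_{0}[\sigma]=I_{0}[\sigma]+\int Q\,d\sigma.
\end{align}
We must show that $\log Z_{n}(E)=-\frac{\beta}{2}\mathcal{I}n^{2}+\bigO(n\log n)$. Put
\begin{align*}
\rho:=n^{-1/\alpha}, \qquad r:=\rho/n, \qquad N:=\{z:\dist(z,S)\leq\delta/2\},
\end{align*}
and let $n\geq2$ be so large that $\rho\leq\min\{\epsilon_{0},\delta/6\}$. Note that $\log\frac{1}{r}=\bigO(\log n)$, and that $N=\C$ in case (ii).

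Both bounds rely on the next lemma, which moves a point of $E$ away from the hole at a cost $\bigO(1/n)$. We prove it after the two bounds.

\begin{lemma}\label{lemma:move}
For every $\tau\in\M$ and $x\in E\cap N$, there is a disk $D(y,r)\subset E$ such that
\begin{align*}
p_{\tau}(y)\leq p_{\tau}(x)+\frac{4}{n-1} \qquad\mbox{and}\qquad Q\leq Q(x)+\frac{3K}{n} \quad\mbox{on } D(y,r).
\end{align*}
\end{lemma}

\begin{lemma}[Upper bound]\label{lemma:upper}
$\log Z_{n}(E)\leq-\frac{\beta}{2}\mathcal{I}n^{2}+\bigO(n\log n)$.
\end{lemma}

\begin{proof}
Let $\mathbf{z}=(z_{1},\ldots,z_{n})$ and $\mathbf{x}=(x_{1},\ldots,x_{n-1})$ consist of $2n-1$ distinct points. Cauchy's determinant formula\footnote{To check it, multiply row $j$ by $L(z_{j})$, where $L(z)=\prod_{k}(z-x_{k})$. The columns then list the values of $n$ polynomials of degree less than $n$, so the new determinant is $c\,\Delta(\mathbf{z})$ with $c$ independent of $\mathbf{z}$. At $\mathbf{z}=(t,x_{1},\ldots,x_{n-1})$ the new matrix is triangular with determinant of modulus $|L(t)||\Delta(\mathbf{x})|^{2}$, while $|\Delta(\mathbf{z})|=|L(t)||\Delta(\mathbf{x})|$. Thus $|c|=|\Delta(\mathbf{x})|$.} gives
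\begin{align}\label{cauchy}
\frac{|\Delta(\mathbf{z})|\,|\Delta(\mathbf{x})|}{\prod_{j,k}|z_{j}-x_{k}|}
=\bigg|\det\Big(1,\frac{1}{z_{j}-x_{1}},\ldots,\frac{1}{z_{j}-x_{n-1}}\Big)_{j=1}^{n}\bigg|
\leq\prod_{j=1}^{n}\bigg(1+\sum_{k=1}^{n-1}\frac{1}{|z_{j}-x_{k}|}\bigg).
\end{align}
Let $\tau\in\M$ be the convolution of $\sigma$ with the uniform probability measure on $D(0,r)$. It has a bounded density. Moreover $\int|z-x|^{-1}d\tau(x)\leq2/r$ for all $z$, because the mean of $|z-\cdot|^{-1}$ over a disk of radius $r$ is largest when the center is $z$. The value $p_{\tau}(z)$ is the mean of $p_{\sigma}$ over $D(z,r)$. Hence $p_{\tau}\leq p_{\sigma}$ by superharmonicity, and
\begin{align*}
I_{0}[\tau]\leq\int p_{\sigma}\,d\tau=\int p_{\tau}\,d\sigma\leq I_{0}[\sigma].
\end{align*}
Take logarithms in \eqref{cauchy} and integrate each $x_{k}$ against $\tau$, using the concavity of the logarithm on the right-hand side. This yields
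\begin{align}\label{product bound}
\log|\Delta(\mathbf{z})|\leq\binom{n-1}{2}I_{0}[\sigma]-(n-1)\sum_{j=1}^{n}p_{\tau}(z_{j})+n\log\Big(1+\frac{2n}{r}\Big).
\end{align}
The variables are now separated, and integration over $E^{n}$ gives
\begin{align*}
\log Z_{n}(E)&\leq\frac{\beta}{2}\big(I_{0}[\sigma]-F_{\sigma}\big)n^{2}+n\log J_{n}+\bigO(n\log n), \\
J_{n}&:=\int_{E}e^{-\frac{\beta}{2}(n-1)(2p_{\tau}+Q-F_{\sigma})}\,e^{-\kappa Q}\,d^{2}z.
\end{align*}
In view of \eqref{I}, it suffices to show that $J_{n}=\bigO(1)$.

For $x\in E\cap N$, average the inequality in \eqref{EL sigma} over the disk $D(y,r)$ given by Lemma \ref{lemma:move}:
\begin{align*}
F_{\sigma}\leq2p_{\tau}(y)+Q(x)+\frac{3K}{n}\leq2p_{\tau}(x)+Q(x)+\frac{8+3K}{n-1}.
\end{align*}
So $E\cap N$ contributes to $J_{n}$ at most a constant times $\int_{N}e^{-\kappa Q}d^{2}z$, which is finite in both cases.

The set $E\setminus N$ matters only in case (i). There $p_{\tau}=p_{\sigma}$, since $p_{\sigma}$ is harmonic off $S$. By \eqref{EL sigma}, the contribution of $E\setminus N$ is therefore non-increasing in $n$. It is finite for large $n$, because $Q$ is bounded below and, by \eqref{growth} and admissibility, $2p_{\sigma}(z)+Q(z)-F_{\sigma}\geq\epsilon\log|z|$ near $\infty$.
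\end{proof}

\begin{lemma}[Lower bound]\label{lemma:lower}
$\log Z_{n}(E)\geq-\frac{\beta}{2}\mathcal{I}n^{2}+\bigO(n\log n)$.
\end{lemma}

\begin{proof}
Let $x\in S\cap E$ and $P(z)=\prod_{k=1}^{n-1}(z-a_{k})$, with arbitrary $a_{k}\in\C$. Apply Lemma \ref{lemma:move} to $\tau=\frac{1}{n-1}\sum_{k}\delta_{a_{k}}$, for which $|P|=e^{-(n-1)p_{\tau}}$. We get a disk $D(y,r)\subset E$ such that $|P(x)|\leq e^{4}|P(y)|$, and $w_{n}(x)\leq e^{3K(\beta/2+\kappa)}w_{n}$ on $D(y,r)$. Since $|P|^{\beta}$ is subharmonic, $|P(y)|^{\beta}$ is at most the mean of $|P|^{\beta}$ over this disk. Therefore
\begin{align}\label{BM}
|P(x)|^{\beta}w_{n}(x)\leq\frac{A}{r^{2}}\int_{E}|P(z)|^{\beta}w_{n}(z)\,d^{2}z, \qquad A:=\frac{1}{\pi}e^{4\beta+3K(\beta/2+\kappa)}.
\end{align}
As a function of any one of its variables, $\Delta$ is a constant multiple of such a polynomial $P$. Using \eqref{BM} in each variable in turn, we find
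\begin{align*}
|\Delta(\mathbf{x})|^{\beta}\prod_{j=1}^{n}w_{n}(x_{j})\leq\Big(\frac{A}{r^{2}}\Big)^{n}Z_{n}(E) \qquad\mbox{for all } \mathbf{x}\in(S\cap E)^{n}.
\end{align*}
Take logarithms and integrate each $x_{j}$ against $\sigma$:
\begin{align*}
-\frac{\beta}{2}n(n-1)\bigg(I_{0}[\sigma]+\int Q\,d\sigma\bigg)-\kappa n\int Q\,d\sigma\leq n\log\frac{A}{r^{2}}+\log Z_{n}(E).
\end{align*}
By \eqref{I}, this is the claim.
\end{proof}

Proposition \ref{prop:Z} is the combination of Lemmas \ref{lemma:upper} and \ref{lemma:lower}, so only Lemma \ref{lemma:move} is left.

\begin{proof}[Proof of Lemma \ref{lemma:move}]
By \eqref{holder}, we have $Q\leq Q(x)+K(3\rho)^{\alpha}\leq Q(x)+3K/n$ on $D(x,3\rho)$. If $D(x,r)\subset E$, we can thus take $y=x$.

Otherwise $E=U^{c}$ and $D(x,r)$ contains a point $\xi\in\partial U$. Shrinking the exterior disk at $\xi$ towards $\xi$, we obtain a disk $D(\eta,\rho)\subset E$ with $|\xi-\eta|=\rho$. In particular $\rho-r<|x-\eta|<\rho+r$. The function
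\begin{align*}
v(z):=p_{\tau}(z)+2\log\frac{|z-\eta|}{\rho-r}
\end{align*}
is superharmonic in $\C\setminus\{\eta\}$, and by \eqref{growth} it tends to $+\infty$ at $\infty$. By the minimum principle, its minimum over $\{z:|z-\eta|\geq\rho-r\}$ is attained at a point $y$ with $|y-\eta|=\rho-r$. Then $D(y,r)\subset D(\eta,\rho)\subset E\cap D(x,3\rho)$, and
\[
p_{\tau}(y)=v(y)\leq v(x)\leq p_{\tau}(x)+2\log\frac{n+1}{n-1}\leq p_{\tau}(x)+\frac{4}{n-1}. \qedhere
\]
\end{proof}

\begin{remark}
The H\"older condition was used only in the first line of the last proof. Suppose that the admissible potential $Q$ is merely finite and continuous on $\{z:\dist(z,S)\leq\delta\}$, with modulus of continuity $\omega$. Take $\rho=1/n$ and replace $3K$ by $n\,\omega(3/n)$ throughout. The same argument then gives Theorem \ref{thm:main} (i) with error $\bigO(n\log n+n^{2}\omega(3/n))=o(n^{2})$.
\end{remark}

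\end{document}
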